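\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cN}{\mathcal{N}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant CSC metrics]{A short construction of invariant collapsing
constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Viaclovsky and Wang: if constant scalar
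curvature (CSC) metrics collapse to a manifold with bounded curvature, and the
limiting drift Laplacian satisfies an eigenvalue condition, then there are
$\cN$-invariant CSC metrics nearby. The proof starts from the classical
invariant metrics of Cheeger-Fukaya-Gromov, and the uniform analysis reduces to
one elementary interpolation inequality. It also improves the approximation
from $W^{1,p}$ to $C^1$.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with sequences of Riemannian manifolds which lose dimension in
the Gromov-Hausdorff limit while their curvature stays bounded, and whose limit
is again a manifold.

\begin{assumption}\label{a:collapse}
The $(M_i^n,g_i)$ are closed connected Riemannian manifolds of dimension
$n\geq 2$, and:
\begin{itemize}
\item $|\Rm(g_i)|\leq C_0$ and $\diam(M_i,g_i)\leq C_0$, with $C_0$ independent
of $i$;
\item $(M_i,g_i)$ has as its Gromov-Hausdorff limit a closed Riemannian manifold
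$(X^d,g_\infty)$ with $d<n$.
\end{itemize}
\end{assumption}

By the work of Cheeger, Fukaya and Gromov \cite{CFG}, for large $i$ the manifold
$M_i$ fibers over $X$, a nilpotent group $\cN$ acts along the fibers on local
covers, and $g_i$ is close to an $\cN$-invariant metric; see
Section~\ref{s:pre}. They asked whether special properties of $g_i$ can be
retained by the invariant metric. For results in this direction see
\cite{HRW,SZ}. The case of constant scalar curvature was treated by Viaclovsky
and Wang \cite{VW}.

Their result involves the limit $\mu$ of the normalized volume measures of the
$g_i$, taken in the measured Gromov-Hausdorff sense. This measure has the form
$d\mu=\chi\,d\vol(g_\infty)$ with $\chi$ positive and Lipschitz, and the
quadratic form $\int_X|\nabla f|^2d\mu$ on $L^2(X,\mu)$ defines the drift
Laplacian
\begin{align}
\Delta_\mu f=\Delta_{g_\infty}f+\langle\nabla\log\chi,\nabla f\rangle .
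\end{align}
We prove their main theorem \cite[Theorem~1.4]{VW} in the following slightly
stronger form.

\begin{theorem}\label{t:main}
Suppose that Assumption~\ref{a:collapse} holds, and that:
\begin{enumerate}
\item every $g_i$ has scalar curvature $S(g_i)$ equal to the same constant $v$;
\item in the case $v>0$, the number $\frac{v}{n-1}$ is not an eigenvalue of
$-\Delta_\mu$.
\end{enumerate}
Then for all large $i$, $M_i$ carries a smooth $\cN$-invariant metric $g_i'$
with the following properties:
\begin{itemize}
\item $\Vert g_i'-g_i\Vert_{C^1}\to0$, and hence
$\Vert g_i'-g_i\Vert_{W^{1,p}}\to0$ for every $p$;
\item $S(g_i')$ is a constant $v_i$, where $v_i=v$ if $v\neq0$, and $v_i\to0$ if
$v=0$;
\item the Gromov-Hausdorff limit of $(M_i,g_i')$ is $(X,g_\infty)$.
\end{itemize}
\end{theorem}

Two ideas in the proof are taken from \cite{VW}. The first is to correct an
invariant metric $\hat g_i$ by an invariant conformal factor. The second is that
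$S(\hat g_i)-v$ is small in a weak sense, because its leading term is a
divergence, as in Lee-LeFloch \cite{LL}. To carry this out, \cite{VW} reworks the
constructions of Ruh and Cheeger-Fukaya-Gromov in finite regularity, and then
solves the Yamabe equation as a map from $W^{1,p}$ to $W^{-1,p}$, using uniform
Calder\'on-Zygmund estimates.

Both of these steps can be avoided. The theorem asserts no rate of convergence,
so the classical invariant metrics can be used as they are. Their curvature is
not asserted to be close to that of $g_i$, but it is bounded. Thus the error
$S(\hat g_i)-v$ is bounded and weakly small (Section~\ref{s:scalar}). The
eigenvalue condition gives an $L^2$ bound for the inverse of the linear part of
the equation (Section~\ref{s:spectrum}). The main point is that this inverse
sends a bounded, weakly small function to a function which is small in $C^1$.
This follows from an interpolation inequality which holds on $M_i$ itself and is
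insensitive to collapse. Finally, when the conformal factor is written as $e^u$,
the error enters the equation only as an additive term, so a contraction in
$C^1$ finishes the proof for all signs of $v$ at once (Section~\ref{s:main}).

\begin{remark}
The only result we take from collapsing theory is the classical
Theorem~\ref{t:cfg}, which is the starting point of the question of
Cheeger-Fukaya-Gromov and does not involve the CSC condition. No result of
\cite{VW} is used. In particular, we neither use nor recover
\cite[Theorem~1.3]{VW}, a separate estimate in which the distance to an
invariant metric is bounded linearly by the Gromov-Hausdorff distance.
\end{remark}

\section{Preliminaries}\label{s:pre}

This section fixes notation and states the structure theorem.

\subsection{Norms}\label{s:norms}
On a closed Riemannian manifold, $m$ denotes the volume measure normalized to
have total mass one. For a function $u$ and a tensor $T$ we write
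\begin{align}
\bar u=\int u\,dm,\qquad \Vert u\Vert_{L^2}^2=\int u^2\,dm,\qquad
\Vert T\Vert_{C^1}=\Vert T\Vert_{C^0}+\Vert\nabla T\Vert_{C^0},
\end{align}
where $\Vert T\Vert_{C^0}=\sup|T|$. Thus
$\Vert u\Vert_{L^2}\leq\Vert u\Vert_{C^0}$. Differences of metrics on $M_i$ are
measured using $g_i$. Any metric sufficiently $C^1$-close to $g_i$ defines a
uniformly equivalent $C^1$ norm.

The $C^1$ norm does not increase on lifting to a local cover, and it bounds the
$W^{1,p}$ norm over any region of bounded measure. By volume comparison, this
applies to $M_i$, with either the Riemannian or the normalized measure, and to
relatively compact balls of bounded radius in its local universal covers. So it
is enough to prove the $C^1$ statement in Theorem~\ref{t:main}.

\subsection{Nilpotent structures and invariant metrics}
An \textit{infranilmanifold} is a closed manifold $\Gamma\backslash\cN$, where
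$\cN$ is a simply connected nilpotent Lie group, and
$\Gamma\subset\cN\rtimes\operatorname{Aut}(\cN)$ is a discrete group acting
freely, with $\Gamma\cap\cN$ of finite index in $\Gamma$. A diffeomorphism of
$\Gamma\backslash\cN$ is \textit{affine} if it lifts to an element of
$\cN\rtimes\operatorname{Aut}(\cN)$.

\begin{definition}
An \textit{$\cN$-structure} on $M$ over $X$ is a smooth fiber bundle $F:M\to X$
with an atlas of trivializations $F^{-1}(U)\cong U\times\Gamma\backslash\cN$,
over simply connected open sets $U$, whose transition maps are affine on each
fiber. A tensor on $M$ is \textit{$\cN$-invariant}, or simply
\textit{invariant}, if its lift to each $U\times\cN$ is preserved by the left
translations of $\cN$.
\end{definition}

A function is invariant exactly when it is constant on the fibers, so we
identify invariant functions with functions on $X$. If a metric $g$ and a
function $u$ are invariant, then so are $S(g)$, $\Delta_gu$, $|\nabla u|_g^2$ and
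$e^ug$, since the left translations are isometries.

\subsection{The Cheeger-Fukaya-Gromov theorem}

\begin{theorem}[\cite{Fuk87a,CFG,Ron96}; see {\cite[Theorem~2.1]{Roos}}]
\label{t:cfg}
Under Assumption~\ref{a:collapse}, for all large $i$ there are an
$\cN$-structure $F_i:M_i\to X$, a smooth invariant metric $\hat g_i$ on $M_i$,
and a smooth metric $h_i$ on $X$ such that, with $K$ independent of $i$:
\begin{enumerate}
\item $\epsilon_i:=\Vert\hat g_i-g_i\Vert_{C^1}\to0$, and
$|\Rm(\hat g_i)|\leq K$;
\item $F_i:(M_i,\hat g_i)\to(X,h_i)$ is a Riemannian submersion, and
$h_i\to g_\infty$ uniformly;
\item $F_i$ is an $o(1)$-Gromov-Hausdorff approximation, and the second
fundamental forms of its fibers are bounded by $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
The maps $F_i$ are those of Fukaya's fibration theorem. The metric $\hat g_i$ is
obtained by smoothing $g_i$ and then averaging over $\cN$
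\cite[Propositions~3.6 and~4.9]{CFG}. That a curvature bound survives this
process is due to Rong \cite{Ron96}; see also \cite[(3.6.1)]{Ron02}. The
statement for sequences is given in \cite{Roos}, in Lott's language of
Riemannian affine fiber bundles \cite{Lott}. There the smoothing parameter tends
to zero as $i\to\infty$. This is why the limit space does not change, and also
why no rate is claimed for $\epsilon_i$.
\end{remark}

For the rest of the paper we assume the hypotheses of Theorem~\ref{t:main}, take
$i$ large, and fix the objects of Theorem~\ref{t:cfg}. On $M_i$, the operators
$\nabla$, $\Div$ and $\Delta=\Div\nabla$, the normalized measure $m_i$, and all
norms of functions are those of $\hat g_i$. Constants $C$, $C_1$, $C_2$ are
independent of $i$. We put
\begin{align}
\lambda=\frac{v}{n-1},\qquad \theta_i=\frac{S(\hat g_i)-v}{n-1}.
\end{align}

\section{Scalar curvature of the invariant metrics}\label{s:scalar}

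In this section we show that the invariant function $\theta_i$ is bounded and
weakly small. The computation is the one used in \cite{LL} and
\cite[Section~4.2]{VW}.

\begin{lemma}\label{l:weak}
We have $\Vert\theta_i\Vert_{C^0}\leq C$, and for every $\phi\in C^1(M_i)$,
\begin{align}
\Big|\int_{M_i}\theta_i\,\phi\,dm_i\Big|\leq C\epsilon_i\Vert\phi\Vert_{C^1}.
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $|\Rm(\hat g_i)|\leq K$. For the second, drop the
index $i$, and let $A=\nabla^{g}-\nabla$ be the difference of the Levi-Civita
connections of $g$ and $\hat g$. Then $|A|\leq C\epsilon$, and
\begin{align}
\Ric(g)_{jk}=\Ric(\hat g)_{jk}+\nabla_lA^l_{jk}-\nabla_jA^l_{lk}
+A^l_{lq}A^q_{jk}-A^l_{jq}A^q_{lk}.
\end{align}
Contract with $\hat g^{jk}$, which is parallel for $\nabla$. Since $\Ric(g)$ is
bounded, the left side becomes $S(g)+O(\epsilon)=v+O(\epsilon)$. Hence,
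pointwise,
\begin{align}
v-S(\hat g)=\Div Y+O(\epsilon),\qquad
Y^l=\hat g^{jk}A^l_{jk}-\hat g^{lk}A^j_{jk}.
\end{align}
Multiply by $\phi$, integrate by parts on the closed manifold $M$, and use
$|Y|\leq C\epsilon$.
\end{proof}

\section{The drift Laplacian and a spectral gap}\label{s:spectrum}

We next transfer the eigenvalue condition from $X$ to $M_i$. Since $F_i$ is a
Riemannian submersion, the measure $\mu_i=(F_i)_*m_i$ is given by
\begin{align}
d\mu_i=\chi_i\,d\vol(h_i),\qquad
\chi_i(x)=\frac{\vol(F_i^{-1}(x),\hat g_i)}{\vol(M_i,\hat g_i)},
\end{align}
and every smooth invariant function $u$ satisfies
\begin{align}\label{e:forms}
\int_{M_i}u^2\,dm_i=\int_Xu^2\,d\mu_i,\qquad
\int_{M_i}|\nabla u|^2\,dm_i=\int_X|du|_{h_i}^2\,d\mu_i .
\end{align}
As $\Delta$ preserves invariant functions, it therefore acts on them as the
drift Laplacian of $(X,h_i,\mu_i)$, a self-adjoint elliptic operator with smooth
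coefficients. Let $0=\lambda_{0,i}<\lambda_{1,i}\leq\cdots$ be the eigenvalues
of $-\Delta$ on invariant functions. The following lemma, which is vacuous if
$X$ is a point, is also a consequence of Fukaya's theorem on convergence of
eigenvalues \cite{Fuk87b}. We give a direct proof.

\begin{lemma}\label{l:gap}
There is $\delta>0$ such that $|\lambda_{k,i}-\lambda|\geq\delta$ for all
$k\geq1$ and all large $i$.
\end{lemma}

\begin{proof}
Otherwise $\lambda_{k_i,i}\to\lambda$ along a subsequence, with $k_i\geq1$. The
fibers have bounded mean curvature, so the first variation of volume gives
$|d\log\chi_i|_{h_i}\leq C$. Since $X$ is compact and connected, $\mu_i(X)=1$,
and $h_i\to g_\infty$, the functions $\log\chi_i$ are also uniformly bounded.
Along a further subsequence, $\chi_i$ thus converges uniformly to a positive
Lipschitz function $\chi_\infty$. Put $d\nu=\chi_\infty\,d\vol(g_\infty)$.

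The integrals in \eqref{e:forms} agree with the corresponding integrals on
$(X,g_\infty,\nu)$ up to factors $1+o(1)$, uniformly in $u$. By the min-max
principle,
\begin{align}
\lambda_{k,i}=(1+o(1))\,\lambda_k(-\Delta_\nu)\qquad\text{uniformly in }k .
\end{align}
So $\lambda_{k_i}(-\Delta_\nu)\to\lambda$. The spectrum of $-\Delta_\nu$ is
discrete and $\lambda_1(-\Delta_\nu)>0$. It follows that $\lambda$ is a positive
eigenvalue of $-\Delta_\nu$, and in particular $v>0$.

Now the $F_i$ are $o(1)$-Gromov-Hausdorff approximations, and $m_i$ agrees with
the normalized measure of $g_i$ up to a factor $1+o(1)$. Hence
$(X,g_\infty,\nu)$ is a measured Gromov-Hausdorff limit of a subsequence of
$(M_i,g_i)$. Such a limit is unique up to measure-preserving isometry, so
$\lambda$ is an eigenvalue of $-\Delta_\mu$. This contradicts hypothesis (2) of
Theorem~\ref{t:main}.
\end{proof}

\section{The invariant CSC metrics}\label{s:main}

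In this section we prove the interpolation inequality, use it to estimate the
inverse of the linear operator, and then solve for the conformal factor.

\subsection{An interpolation inequality}
The next lemma needs no lower bound on volume or injectivity radius. Its
ingredients are standard: Bernstein's gradient estimate for the heat equation, a
decomposition of $u$ by the heat semigroup of the kind used in \cite{Led}, and
volume comparison.

\begin{lemma}\label{l:interp}
Let $(M^n,g)$ be closed, with $\Ric\geq-\kappa g$ and $\diam\leq D$, where
$\kappa>0$. For every $\eta>0$ there is a constant $C_\eta$, depending only on
$\eta,n,\kappa,D$, such that
\begin{align}
\Vert u\Vert_{C^1}\leq\eta\Vert\Delta u\Vert_{C^0}+C_\eta\Vert u\Vert_{L^2}
\qquad\text{for all }u\in C^\infty(M).
\end{align}
\end{lemma}

\begin{proof}
For $f\in C^\infty(M)$, let $f_t=e^{t\Delta}f$. For $0<t\leq\frac1{2\kappa}$,
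Bochner's formula gives
\begin{align}
(\partial_t-\Delta)\big(t|\nabla f_t|^2+f_t^2\big)
\leq(2\kappa t-1)|\nabla f_t|^2\leq0 .
\end{align}
By the maximum principle,
$\Vert\nabla e^{t\Delta}f\Vert_{C^0}\leq t^{-1/2}\Vert f\Vert_{C^0}$ for these
$t$. Applying this to both terms of
$u=e^{t\Delta}u-\int_0^te^{s\Delta}\Delta u\,ds$, we obtain
\begin{align}\label{e:grad}
\Vert u\Vert_{C^1}\leq(1+t^{-1/2})\Vert u\Vert_{C^0}
+2t^{1/2}\Vert\Delta u\Vert_{C^0}.
\end{align}
By the Bishop-Gromov inequality, every ball $B$ of radius $r$ has $m(B)\geq b$,
where $b=b(r,n,\kappa,D)>0$. So every such ball contains a point at which
$|u|\leq b^{-1/2}\Vert u\Vert_{L^2}$, and therefore
\begin{align}\label{e:sup}
\Vert u\Vert_{C^0}\leq r\Vert u\Vert_{C^1}+b^{-1/2}\Vert u\Vert_{L^2}.
\end{align}
Choose $t\leq\frac1{2\kappa}$ with $4t^{1/2}\leq\eta$, and then $r$ with
$(1+t^{-1/2})r=\frac12$. Substituting \eqref{e:sup} into \eqref{e:grad} and
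absorbing $\frac12\Vert u\Vert_{C^1}$ on the left proves the lemma.
\end{proof}

By Theorem~\ref{t:cfg}(1), the lemma applies to $(M_i,\hat g_i)$ with $C_\eta$
independent of $i$.

\subsection{The linear operator}
Set $\sigma=0$ if $v\neq0$, and $\sigma=1$ if $v=0$. On smooth invariant
functions, define the symmetric operator
\begin{align}
L_iu=\Delta u+\lambda u+\sigma\bar u .
\end{align}
It acts on constants by $\lambda+\sigma\neq0$, and its other eigenvalues are
$\lambda-\lambda_{k,i}$ for $k\geq1$. By Lemma~\ref{l:gap} and the Fredholm
alternative on $X$, it is a bijection of the space of smooth invariant
functions. Its inverse $G_i$ is symmetric with respect to $m_i$, and
\begin{align}\label{e:L2}
\Vert G_if\Vert_{L^2}\leq C\Vert f\Vert_{L^2}.
\end{align}

\begin{proposition}\label{p:linear}
The operators $G_i$ have the following properties:
\begin{enumerate}
\item $\Vert G_if\Vert_{C^1}\leq C_1\Vert f\Vert_{C^0}$ for every smooth
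invariant function $f$;
\item $\Vert G_i\theta_i\Vert_{C^1}\to0$ as $i\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u=G_if$ we have
$\Vert\Delta u\Vert_{C^0}\leq\Vert f\Vert_{C^0}+(|\lambda|+1)\Vert u\Vert_{C^0}$.
So whenever $\eta(|\lambda|+1)\leq\frac12$, Lemma~\ref{l:interp} gives
\begin{align}\label{e:key}
\Vert G_if\Vert_{C^1}\leq2\eta\Vert f\Vert_{C^0}+2C_\eta\Vert G_if\Vert_{L^2}.
\end{align}
Fixing one such $\eta$ and using \eqref{e:L2} proves (1). Next, by the symmetry
of $G_i$, Lemma~\ref{l:weak}, and two applications of (1),
\begin{align}
\Vert G_i\theta_i\Vert_{L^2}^2=\int_{M_i}\theta_i\,G_i^2\theta_i\,dm_i
\leq C\epsilon_i\Vert G_i^2\theta_i\Vert_{C^1}
\leq CC_1^2\epsilon_i\Vert\theta_i\Vert_{C^0}\to0 .
\end{align}
Taking $f=\theta_i$ in \eqref{e:key}, we find
$\limsup_i\Vert G_i\theta_i\Vert_{C^1}\leq2\eta\sup_i\Vert\theta_i\Vert_{C^0}$.
The supremum is finite and $\eta$ can be arbitrarily small, so (2) follows.
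\end{proof}

By (1) and the density of $C^\infty(X)$ in $C^0(X)$, the operator $G_i$ extends
to a map of norm at most $C_1$ from invariant continuous functions to invariant
$C^1$ functions. By approximation, $L_iG_if=f$ still holds on $M_i$ in the sense
of distributions.

\subsection{The conformal factor}
Scalar curvature changes under a conformal factor $e^u$ according to
\begin{align}
e^uS(e^u\hat g_i)
=S(\hat g_i)-(n-1)\Big(\Delta u+\frac{n-2}{4}|\nabla u|^2\Big).
\end{align}
We rearrange this as
\begin{align}\label{e:conformal}
\frac{e^u}{n-1}\Big(S(e^u\hat g_i)-v-(n-1)\sigma\bar u\Big)
=\theta_i-L_iu-Q_i(u),
\end{align}
where
\begin{align}
Q_i(u)=\frac{n-2}{4}|\nabla u|^2+\lambda(e^u-1-u)+\sigma\bar u\,(e^u-1).
\end{align}
The map $Q_i$ takes invariant $C^1$ functions to invariant continuous functions,
and each of its terms vanishes to second order at $u=0$. By the mean value
theorem, there is $C_2=C_2(n,v)$ such that
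\begin{align}\label{e:quad}
\Vert Q_i(u)-Q_i(w)\Vert_{C^0}\leq C_2\,r\,\Vert u-w\Vert_{C^1}
\quad\text{if }\Vert u\Vert_{C^1},\Vert w\Vert_{C^1}\leq r\leq1 .
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $r_i=2\Vert G_i\theta_i\Vert_{C^1}$. By Proposition~\ref{p:linear},
$r_i\to0$, so we may assume that $r_i\leq1$ and $C_1C_2r_i\leq\frac12$. On the
closed ball of radius $r_i$ about $0$ in the Banach space of invariant $C^1$
functions, consider the map
\begin{align}
T_i(u)=G_i\big(\theta_i-Q_i(u)\big).
\end{align}
It is $\frac12$-Lipschitz by \eqref{e:quad}, and
$\Vert T_i(0)\Vert_{C^1}=r_i/2$. Hence it maps the ball to itself and has a fixed
point $u_i$, which solves
\begin{align}\label{e:solution}
L_iu_i+Q_i(u_i)=\theta_i
\end{align}
in the sense of distributions. In particular $\Delta u_i$ is continuous, so
$u_i\in C^{1,\alpha}$ for $0<\alpha<1$. If $u_i\in C^{k,\alpha}$ with $k\geq1$,
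then \eqref{e:solution} gives $\Delta u_i\in C^{k-1,\alpha}$, and so
$u_i\in C^{k+1,\alpha}$. Thus $u_i$ is smooth. No uniformity in $i$ is needed
for this.

The metric $g_i'=e^{u_i}\hat g_i$ is smooth and $\cN$-invariant. By
\eqref{e:conformal} and \eqref{e:solution}, its scalar curvature is the constant
\begin{align}
v_i=v+(n-1)\sigma\bar u_i .
\end{align}
If $v\neq0$, then $\sigma=0$ and $v_i=v$. If $v=0$, then
$|v_i|\leq(n-1)r_i\to0$. Writing
$g_i'-g_i=(e^{u_i}-1)\hat g_i+(\hat g_i-g_i)$, we obtain
\begin{align}
\Vert g_i'-g_i\Vert_{C^1}\leq Cr_i+\epsilon_i\to0,
\end{align}
and convergence in $W^{1,p}$ follows as in Subsection~\ref{s:norms}. Finally,
the identity map $(M_i,g_i)\to(M_i,g_i')$ is $(1+o(1))$-bi-Lipschitz and the
diameters are bounded, so the two sequences have the same Gromov-Hausdorff
limit.
\end{proof}

\end{document}
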